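\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ud}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Li}{\mathrm{Li}_{3/2}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\textbf{\large Multi-instanton amplitudes of the $k$-folded
sine--Gordon model\\ in finite volume}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the vacuum splitting of the $k$-folded sine--Gordon model beyond
the dilute instanton gas, for every instanton number $j$. From the exact
integral equations of the model we derive (1) a large volume formula for the
$j$-instanton amplitude, valid at any coupling, whose relative error is bounded
uniformly in $j$, (2) all power corrections at fixed $j$, with an exponentially
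small remainder, and (3) a quantization condition of Zinn-Justin type at weak
coupling. The last result holds at the reflectionless points, on a circle of
arbitrary fixed size in units of the meson Compton wavelength, and gives every
amplitude in closed form. The first two fix the constants left open by Bajnok,
Palla, Tak\'acs and W\'agner and correct the error term they expected.
\end{abstract}

{\centering PACS codes: 11.55.Ds, 11.10.Kk, 11.15.Kc\par}

\section{Introduction}

Tunnelling between degenerate vacua is a basic nonperturbative effect, but in
field theory it can seldom be computed past the dilute instanton gas (DIG)
approximation. In quantum mechanics much more is known: the interacting
multi-instanton contributions are generated by the quantization condition of
Zinn-Justin \cite{ZJ}. Whether such a condition survives in field theory was
raised as an open question e.g.\ in \cite{EST}. Integrable models on a circle
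are a natural place to look for an answer.

In this paper we study $\mathrm{SG}(\beta,k)$, the sine--Gordon model whose field
is identified after $k$ periods of the potential \cite{KM,BPTW}. Its $k$ vacua
split in finite volume, and the splitting is a sum of $j$-instanton amplitudes
$E_j$. Bajnok, Palla, Tak\'acs and W\'agner \cite{BPTW} found
$E_1\simeq-\sqrt{2/(\pi l)}\,e^{-l}$, where $l$ is the volume and the soliton
mass is set to one. They obtained this both from the nonlinear integral equation
(NLIE) \cite{NLIE,twist} and from the DIG. For $j>1$ they expected a power of $l$
times $e^{-jl}$, and left the power and the coefficient undetermined.

The closest later results are order by order expansions. The second order
L\"uscher formula for twisted vacua was obtained in \cite{ABBN}. The
thermodynamic Bethe Ansatz (TBA) of a diagonal theory without bound states was
written as a sum over trees in \cite{KSV}, and iterative large volume expansions
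have also been used in the sine--Gordon model \cite{Heg}. These expansions are
uniform neither in $j$ nor in the coupling. There is a further obstacle in the
attractive regime: the breathers contribute terms much larger than $e^{-jl}$ to
the energy, and their poles obstruct the usual shift of the NLIE contours.

We avoid these problems by solving the equations at large imaginary twist, where
the instanton gas is no longer dilute, and recovering $E_j$ from Cauchy's
formula. At fixed coupling we find
\[
E_j=(-1)^j\sqrt{\frac{2}{\pi l j^3}}\;e^{-jS(l)}\left(1+\cO(l^{-1/2})\right)
\]
for all $j$ at once. The effective action $S(l)$, given in (\ref{S}), differs from
the one-instanton action $l$ except at the free fermion point. For fixed $j$ we
also obtain all power corrections.

The semiclassical regime is different. There $\beta\to0$ with $r=ml$ fixed, $m$
being the mass of the lightest breather, and an unbounded number of breathers
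takes part. We show that the vacuum energy at twist $\vartheta$ is
$E(\pi/2)-m\nu$, where
\[
\frac{(4l)^{\nu}}{\Gamma(\nu)}\simeq2\xi\cos\vartheta
\]
and $\xi$ is an explicit one-instanton fugacity depending on $r$. The limit
$r\to0$ corresponds to the quantum pendulum, or equivalently to classical
sine--Gordon thermodynamics, whose relation to the Bethe Ansatz has a long
history \cite{classical}. To our knowledge neither the condition at finite $r$
nor the formula uniform in $j$ has been obtained before.

Our only physical inputs are the twisted NLIE and, at the reflectionless points,
the twisted TBA, which we accept as exact descriptions of the vacuum energy. All
approximations made after that come with error bounds. The weak coupling result
is established at the reflectionless points only.

Section 2 recalls the model and the two sets of equations. Section 3 treats
fixed coupling and Section 4 weak coupling, each ending with a comparison to
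earlier results. Section 5 contains the conclusions. Estimates on the kernels and
the solution of an auxiliary equation are given in two appendices.

\section{The $k$-folded model and its vacuum energies}

\subsection{Vacua and instanton amplitudes}

The model has the Lagrangian
$\frac12(\partial\varphi)^2+\mu_0^2\beta^{-2}(\cos\beta\varphi-1)$ with
$\varphi\sim\varphi+2\pi k/\beta$, on a circle of length $L$. We measure energies
in units of the soliton mass $M$ and put
\[
p=\frac{\beta^2}{8\pi-\beta^2}\in(0,\infty)\,,\qquad l=ML\,.
\]
Without the bulk term, the $k$ vacuum levels are the values at
$\vartheta=2\pi n/k$ of a $k$ independent function \cite{BPTW},
\begin{equation}\label{fourier}
E(\vartheta)=E_0+\sum_{j\ge1}E_j\cos j\vartheta\,.
\end{equation}
We call $E_j$ the $j$-instanton amplitude. The $k$-folded model sees the instanton
number modulo $k$, so the coefficients extracted from its spectrum in
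\cite{BPTW} are
\begin{equation}\label{fold}
E^{(k)}_j=\sum_{n\ge1,\ n\equiv\pm j\ (\mathrm{mod}\ k)}E_n\,,\qquad 1\le j\le k/2\,.
\end{equation}

\subsection{The twisted NLIE}

We use the convention $G(x)=\int\frac{\ud t}{2\pi}e^{itx}\hat G(t)$ for all Fourier
transforms. The kernel of the NLIE is
\begin{equation}\label{G}
\hat G(t)=\frac{\sinh\frac{\pi(p-1)t}{2}}{2\sinh\frac{\pi pt}{2}\cosh\frac{\pi t}{2}}\,.
\end{equation}
In particular $G(0)$ has the sign of $p-1$. Put $b=\pi\min(1,p)$ and $\eta=b/4$.
The function $G$ is even and holomorphic off the cuts $\pm i[b,\infty)$. In any
horizontal strip it is bounded at a positive distance from these cuts
(Appendix \ref{app:G}).

Write the counting function as $Z=l\sinh x+\vartheta-if(x)$, and define
\[
a=e^{i\vartheta+il\sinh x},\qquad \cL_\pm=\log\left(1+(ae^{f})^{\pm1}\right),\qquad
I[F]=\int_{\Gamma_+}F\cL_+\,\ud x-\int_{\Gamma_-}F\cL_-\,\ud x\,,
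\]
where $\Gamma_\pm=\mathbb R\pm i\eta$. The vacuum NLIE \cite{NLIE,twist,BPTW} and
the energy are
\begin{equation}\label{nlie}
f(x)=I[G(x-\cdot)]\,,\qquad E=\frac{i}{2\pi}\,I[\sinh]\,.
\end{equation}
At large $l$ the vacuum is the solution with small $f$. We shall see that it
exists and is unique. The symmetry $(\vartheta,f(x))\to(-\vartheta,-f(-x))$ then
makes $E$ even.

\subsection{The TBA at the reflectionless points}

For $p=1/N$, $N=2,3,\dots$, the scattering is diagonal. The vacuum energy is then
also given by the $D_{N+1}$ TBA, with fugacities $e^{\pm i\vartheta}$ for the
soliton and the antisoliton \cite{TBA}. We label the breathers by $n<N$, with
masses $m_n=2\sin\frac{\pi n}{2N}$, and the soliton doublet by $n=N$, with
$m_N=1$. The equations are
\begin{gather}
\varepsilon_n=m_nl\cosh\theta+\sum_{n'=1}^N\Phi_{nn'}*\cL_{n'}\,,\qquad
E=-\sum_{n=1}^Nm_n\int\frac{\ud\theta}{2\pi}\cosh\theta\,\cL_n\,,\label{tba}\\
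\cL_n=\log(1+e^{-\varepsilon_n})\quad(n<N)\,,\qquad
\cL_N=\log(1+2\cos\vartheta\,e^{-\varepsilon_N}+e^{-2\varepsilon_N})\,.\nonumber
\end{gather}
The matrix $\Phi$ is symmetric. With $\kappa=\pi t/(2N)$ and $n\le n'<N$,
\begin{equation}\label{Phi}
\begin{gathered}
\hat\Phi_{nn'}=2\coth\kappa\,\frac{\sinh n\kappa\,\cosh(N-n')\kappa}{\cosh N\kappa}
-\delta_{nn'}\,,\\
\hat\Phi_{nN}=\coth\kappa\,\frac{\sinh n\kappa}{\cosh N\kappa}\,,\qquad
\hat\Phi_{NN}=-\hat G=\tfrac12(\tanh N\kappa\coth\kappa-1)\,.
\end{gathered}
\end{equation}
At $\vartheta=0$ there is at most one real solution with
$\varepsilon_n-m_nl\cosh\theta$ bounded (Appendix \ref{app:Phi}). The vacuum is its
continuation in $\vartheta$.

\section{Multi-instanton amplitudes at fixed coupling}

In this section $p>0$ is fixed and $l\ge l_0(p)$ is large. Constants depend only
on $p$ unless stated otherwise. We regard $E$ as a function of
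\[
z=e^{i\vartheta-l}\,,
\]
so that real twists lie on the small circle $|z|=e^{-l}$. We first continue $E$ out
to $|z|>1$, away from $z=-1$. Then we find the singularity near $z=-1$, and
finally we read off the Laurent coefficients.

\subsection{The NLIE at complex twist}\label{sec:complex}

Fix $\delta=1/100$ and let
\[
\Omega=\{z:\ e^{-l}\le|z|\le1+\delta,\ \ |1+z|\ge2\delta\}\,.
\]
Write $x=u+iv$. When $l+\log|z|=sl$ with $0\le s\le1$, the modulus of $a$ equals
one on the curve
\[
v=v_s(u)=\arcsin\frac{s}{\cosh u}\,,\qquad |v_s'|\le1\,.
\]
We let both contours follow this curve:
\[
\Gamma_+:\ v=\min\left(v_s(u)+\eta,\ \pi/2\right),\qquad
\Gamma_-:\ v=v_s(u)-\eta\,.
\]
They lie in the domain $U_s=\{|v-v_s(u)|<2\eta\}$. For $x\in U_s$ and
$x'\in\Gamma_\pm$,
\[
|\im(x-x')|\le\min\left(|\re(x-x')|+3\eta,\ 2\pi\right).
\]
Since $3\eta<b$, the kernel $G(x-x')$ is holomorphic and bounded, uniformly in $s$.
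Thus $\Gamma_+$ can reach $i\pi/2$ without any breather pole being crossed.

Call $s\in[0,1]$ admissible for $z$ if $|l+\log|z|-sl|\le1$. Every $z\in\Omega$ has
an interval of admissible values. It contains $s=0$ for real twist and $s=1$ for
$|z|\ge1/2$. Over any interval of length $\eta$ in $[-\pi/2,\pi/2]$ the sine
increases by at least $c_0=1-\cos\eta$. Hence for admissible $s$
\begin{equation}\label{small}
|a|^{-1}\le e^{1-c_0l\cosh u}\ \ \text{on }\Gamma_-\,,\qquad
|a|\le e^{1-c_0l\cosh u}\ \ \text{on the curved part of }\Gamma_+\,.
\end{equation}
On the flat part of $\Gamma_+$, where $x=i\pi/2+\theta$, we have
\begin{equation}\label{omega}
a=ze^{-\omega^2}\,,\qquad \omega=\sqrt{2l}\,\sinh(\theta/2)\,.
\end{equation}
For $z\in\Omega$ and real $\omega$, the distance of $1+ze^{-\omega^2}$ from
$(-\infty,0]$ is bounded below.

Consider the bounded holomorphic functions on $U_s$ with the supremum norm, and
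let $f$ lie in a ball of sufficiently small fixed radius. By (\ref{small}) and
(\ref{omega}) the principal logarithms $\cL_\pm$ are defined. Both they and their
derivatives with respect to $f$ have $L^1$ norms $\cO(l^{-1/2})$ on the contours.
The right hand side of the NLIE therefore has norm and Lipschitz constant
$\cO(l^{-1/2})$. It has a unique fixed point in the ball, which is
$\cO(l^{-1/2})$ and holomorphic in $z$.

This solution does not depend on $s$. Indeed, let $s'$ be a nearby admissible
value. The regions between the old and the new contours lie in $U_s$ and are swept
out by admissible contours, so Cauchy's theorem applies to $\cL_\pm$. The equation
with the new contours extends $f$ to $U_{s'}$ with the same bound, and uniqueness
identifies it with the solution for $s'$. Hence $E$ continues holomorphically from
real twists to all of $\Omega$.

For $|z|\ge1/2$ we take $s=1$. The flat part is then $|\theta|\le\theta_1$ with
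$\cosh\theta_1=1/\cos\eta$. From
$\int\log(1+ze^{-\omega^2})\,\ud\omega=-\sqrt\pi\,\Li(-z)$ we obtain
\begin{equation}\label{away}
\sqrt{2\pi l}\,E=\Li(-z)+\cO(l^{-1/2})\,,\qquad z\in\Omega,\quad|z|\ge1/2\,.
\end{equation}

\subsection{The branch point}

Near $z=-1$ two zeros of $1+ae^f$ pinch $\Gamma_+$. As in the continuation of TBA
equations to excited states \cite{DT}, we follow one of them, and here we use its
position as the independent variable. We keep $s=1$. For $|\sigma|\le1/2$ let $x_0$
be the point near $i\pi/2$ with $\omega=-i\sigma$, and set
\begin{equation}\label{zsigma}
z=-e^{-\sigma^2-f(x_0)}\,,\qquad a_0=-e^{-\sigma^2-\omega^2}\,,
\end{equation}
so that $ae^f=a_0e^{f-f(x_0)}$. Let $\Gamma'$ be $\Gamma_+$ with the segment
$-1<\omega<1$ replaced by the lower unit semicircle. On $\Gamma'$ the function
$1+a_0$ is bounded away from zero. We replace $I$ in (\ref{nlie}) by
\begin{align}
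I_\sigma[F]={}&J_\sigma[F]
+\int_{\Gamma'}F\log\left(1+\frac{a_0\,(e^{f-f(x_0)}-1)}{1+a_0}\right)\ud x\nonumber\\
&-\int_{\Gamma_-}F\log\left(1+a_0^{-1}e^{f(x_0)-f}\right)\ud x\,,\qquad
J_\sigma[F]=\int_{\Gamma_+}F\log(1+a_0)\,\ud x\,,\label{Isigma}
\end{align}
where $F$ is $G(x-\cdot)$ or $\sinh$, and $J_\sigma$ is defined at first for
$\re\sigma>0$.

If $\re\sigma$ exceeds a fixed positive number, then $I_\sigma=I$ for large $l$. In
this case $x_0$ is the only zero of $1+a_0$ in the lower half of the unit disc,
and the numerator of the fraction in (\ref{Isigma}) cancels it. The fraction is
holomorphic and $\cO(l^{-1/2})$ in the half disc, so $\Gamma'$ can be moved back to
$\Gamma_+$. There the two logarithms add up to the continuous branch of $\cL_+$
that vanishes at infinity.

The new form remains meaningful on the whole disc $|\sigma|\le1/2$.
Differentiating $J_\sigma$ and moving the contour across the pole at $x_0$ gives
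\begin{equation}\label{dJ}
\partial_\sigma J_\sigma[F]=\int_{\Gamma'}\frac{2\sigma F\,\ud x}{e^{\sigma^2+\omega^2}-1}
+2\pi F(x_0)\left.\frac{\ud x}{\ud\omega}\right|_{x_0},
\end{equation}
which is holomorphic in this disc. We claim that throughout the disc
\begin{equation}\label{J}
J_\sigma[F]=-\sqrt{\frac{2\pi}{l}}\left(F(i\pi/2)P(\sigma)+\cO(1/l)\right),
\end{equation}
where
\[
P(\sigma)=-2\sqrt\pi\,\sigma+\sum_{n\ge0}\zeta(\tfrac32-n)\frac{(-\sigma^2)^n}{n!}
\]
is the standard expansion of $\Li(e^{-\sigma^2})$, convergent for
$|\sigma|^2<2\pi$. To see this, write
\[
F\,\frac{\ud x}{\ud\omega}=\sqrt{2/l}\left(F(i\pi/2)+\mathrm{const}\cdot\omega
+\cO(|\omega|^2/l)\right)
\]
on the flat part and for $|\omega|\le1$. The first term yields $P$ up to an
exponentially small tail, and the second integrates to zero. The remainder
contributes $\cO(l^{-3/2})$ to $J_{1/2}$, and by (\ref{dJ}) the same amount to
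$\partial_\sigma J_\sigma$. The curved part is exponentially small by
(\ref{small}).

For $\|f\|\le1$, Cauchy's estimate gives
$|f(x)-f(x_0)|\le C\|f\|(1+|\omega|)/\sqrt l$ on $\Gamma'$. The second term of
(\ref{Isigma}) is therefore $\cO(\|f\|/l)$, with Lipschitz constant $\cO(1/l)$,
while the third is exponentially small. The modified equation is again a
contraction. Its solution is $\cO(l^{-1/2})$ and holomorphic in $\sigma$. As $G$ is
even, $G(x_0-i\pi/2)=G(0)+\cO(1/l)$, and (\ref{zsigma}), (\ref{J}) give
\begin{equation}\label{param}
\begin{aligned}
\log(-z)&=-\sigma^2+\alpha P(\sigma)+\cO(l^{-3/2})\,,\qquad
\alpha=G(0)\sqrt{2\pi/l}\,,\\
\sqrt{2\pi l}\,E&=P(\sigma)+\cO(1/l)\,.
\end{aligned}
\end{equation}
The error terms are holomorphic in $\sigma$. They are real for real $\sigma$, because
the equation is then invariant under $f(x)\to\overline{f(-\bar x)}$.

By Rouch\'e's theorem $\log(-z)$ has exactly one critical point in $|\sigma|<1/3$.
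It is real and equals $\sigma_*=-\sqrt\pi\,\alpha+\cO(1/l)$. Denote the critical
value by $\log z_*$ and put $S=l+\log z_*$. Substitution into (\ref{param}) gives
\begin{equation}\label{S}
S(l)=l+\zeta(\tfrac32)\,G(0)\sqrt{\frac{2\pi}{l}}+\frac{2\pi^2G(0)^2}{l}
+\cO(l^{-3/2})\,.
\end{equation}
Now define $\tau$ by $z=-z_*e^{-\tau^2}$. On $|\sigma|\le1/3$ we have
$\tau^2=(\sigma-\sigma_*)^2(1+\cO(l^{-1/2}))$, so $\tau=\sigma+\cO(l^{-1/2})$ is a
conformal coordinate whose range contains $|\tau|\le1/4$. Thus $E$ is holomorphic
in $\tau$, and
\begin{equation}\label{near}
\sqrt{2\pi l}\,E=P(\tau)+\cO(l^{-1/2})\,,\qquad|\tau|\le1/4\,.
\end{equation}

The half disc $\re\tau>0$ covers the disc $|1+z|\le3\delta$ slit along
$z\le-z_*$. On its overlap with $\Omega$, $\re\tau$ and hence $\re\sigma$ are bounded
below by a positive constant. There $I_\sigma=I$, and the present solution
coincides with that of Section \ref{sec:complex} by uniqueness. We conclude that
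$E$ is holomorphic in the annulus $e^{-l}\le|z|\le1+\delta$ slit along
$[-1-\delta,-z_*]$, with a square root branch point at $-z_*$.

\subsection{Amplitudes of arbitrary instanton number}

For $j\ge1$ the coefficient of $z^j$ in the Laurent series of $E$ is
$\frac12E_je^{jl}$. Consider
\[
\Delta(z)=\sqrt{2\pi l}\,E-\Li(-z/z_*)\,.
\]
Since $z_*=1+\cO(l^{-1/2})$, eqns.~(\ref{away}) and (\ref{near}) show that
$\Delta=\cO(l^{-1/2})$ on $|z|=1+\delta$. The two sides of the slit correspond to
opposite values of $\tau$. By (\ref{near}) and the Schwarz lemma, the jump of
$\Delta$ at $z=-z_*e^{y}$ is $\cO(\sqrt{y/l})$. Deforming Cauchy's integral onto
the outer circle and the slit, we bound the coefficient of $z^j$ in $\Delta$ by
\[
\frac{C}{\sqrt l}\left((1+\delta)^{-j}+z_*^{-j}\int_0^\infty\sqrt y\,e^{-jy}\,\ud y\right)
\le\frac{C'}{\sqrt l}\,z_*^{-j}j^{-3/2}\,.
\]
The coefficient in $\Li(-z/z_*)$ is $(-z_*)^{-j}j^{-3/2}$. This proves our first
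result: \emph{for every $p>0$ there are $l_0$ and $C$ such that for all
$l\ge l_0$ and all $j\ge1$}
\begin{equation}\label{main1}
\boxed{\ E_j=(-1)^j\sqrt{\frac{2}{\pi lj^3}}\;e^{-jS(l)}\,(1+r_j)\,,\qquad
|r_j|\le\frac{C}{\sqrt l}\,.\ }
\end{equation}
In particular all the amplitudes alternate in sign at large volume, and the
instanton sum (\ref{fourier}) converges precisely for $|\im\vartheta|\le S(l)$.

\subsection{Power corrections at fixed instanton number}

On the circle $|z|=1/2$ we compare the NLIE with the equation for solitons alone,
\begin{equation}\label{sol}
\cL=\log\left(1+e^{i\vartheta-l\cosh\theta+G*\cL}\right),\qquad
E^{\rm sol}=-\int_{\mathbb R}\frac{\ud\theta}{2\pi}\cosh\theta\,\cL\,.
\end{equation}
As an equation for $G*\cL$ this is a contraction for all $|z|\le1/2$, by the same
estimates as before. Restricted to $|\theta|\le\theta_1$, the two equations differ
by terms $\cO(e^{-c_0l})$, because of (\ref{small}) and $\cosh\theta_1-1\ge c_0$.
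The same then holds for their solutions and their energies. Writing
$E^{\rm sol}=\frac12\sum_{j\ge1}B_je^{ij\vartheta}$, we get
\begin{equation}\label{EB}
|E_j-B_j|\le C\,2^je^{-(j+c_0)l}\,.
\end{equation}

The $B_j$ are given by the tree expansion of \cite{KSV}. Iterating
\[
\cL=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\,e^{n(i\vartheta-l\cosh\theta)}
\sum_{c\ge0}\frac{(nG*\cL)^c}{c!}
\]
produces rooted trees, in which a vertex of charge $n$ with $c$ children has weight
$(-1)^{n-1}n^{c-1}$. Summing over the choice of the root turns the factor
$\cosh\theta$ in the energy into $-\partial_l$, with the result
\begin{equation}\label{trees}
B_j=\frac1\pi\frac{\partial}{\partial l}\sum_{V=1}^j\frac{(-1)^{j-V}}{V!}
\sum_{\substack{n_1+\dots+n_V=j\\ n_i\ge1}}\sum_T\int
\prod_{i=1}^Vn_i^{d_i-2}e^{-n_il\cosh\theta_i}\,\ud\theta_i
\prod_{(ii')\in T}G(\theta_i-\theta_{i'})\,.
\end{equation}
Here $T$ runs over the trees on $\{1,\dots,V\}$ and $d_i$ is the degree of the
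vertex $i$. What (\ref{EB}) adds to \cite{KSV} is that this finite sum gives the
full sine--Gordon amplitude to all orders in $l^{-1/2}$, in spite of the breathers
and the nondiagonal scattering.

A term with $V$ vertices is $\cO(l^{-V/2}e^{-jl})$. Evaluating $V=1,2$ by Laplace's
method we find, for fixed $j$,
\begin{equation}\label{first}
E_j=(-1)^j\sqrt{\frac{2}{\pi lj^3}}\;e^{-jl}
\left(1-G(0)\sqrt{\frac{\pi}{2l}}\sum_{n=1}^{j-1}\frac{j^{5/2}}{n^{3/2}(j-n)^{3/2}}
+\cO_j(1/l)\right).
\end{equation}
For large $j$ the sum behaves as $2\zeta(\frac32)j$, in agreement with (\ref{S}) and
(\ref{main1}).

\subsection{Comparison with the earlier prediction}

The form expected in \cite{BPTW} was
$E_j^{(k)}=C(j,p,k)\,l^{-m(j,p,k)}e^{-jl}$, with an exponentially small relative
correction. By (\ref{main1}) the terms with $n>j$ in (\ref{fold}) are exponentially
smaller than $E_j$. Therefore
\[
C(j,p,k)=(-1)^j\sqrt{\frac{2}{\pi j^3}}\,,\qquad m(j,p,k)=\frac12
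\]
for all $p$ and $k$. These are the free fermion values, which were used in
\cite{BPTW} as a naive estimate. The correction, however, is not exponentially
small. For $j\ge2$ and $p\ne1$ it is exactly of order $l^{-1/2}$.

For example, at $p=1/2$ we have $G(\theta)=-1/(2\pi\cosh\theta)$, and the bracket in
(\ref{first}) for $j=2$ is $1+2/\sqrt{\pi l}+\cO(1/l)$. A correction decaying so
slowly resembles a change of the prefactor on a semilogarithmic plot. Such a
mismatch was reported for the truncated conformal space data of \cite{BPTW},
although we have not made a quantitative comparison.

\section{Multi-instanton amplitudes at weak coupling}

The constants of the previous section are not uniform as $p\to0$. We now take
$p=1/N$, write $m=m_1$, fix an arbitrary $r_0>0$ and assume
\begin{equation}\label{regime}
r=ml\ge r_0\,,\qquad q=p\sqrt l\le q_0\,,
\end{equation}
with $q_0$ small. Constants in this section depend only on $r_0$. The regime
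(\ref{regime}) contains the semiclassical limit $N\to\infty$ at fixed $r$. It
implies $r_0N/\pi\le l\le N^2$, so both $N^{-1/2}$ and $l^{-1/2}$ are $\cO(q)$.

We rescale the soliton term of (\ref{tba}) as
\[
\cL_N(\theta)=2\pi^2q\,\rho(u)\,,\qquad u=\sqrt l\,\theta\,,\qquad
\|\rho\|=\sup_ue^{u^2/4}|\rho(u)|\,,\qquad\langle\rho\rangle=\int\rho\,\ud u\,.
\]
We first solve the breather equations for an arbitrary continuous complex $\rho$
with $\|\rho\|\le1$, and then solve the remaining equation for $\rho$.

\subsection{The breather background}

Put $y=r\cosh\theta$ and $\lambda_n=-\log(1-e^{-ny})$. The starting point is the
known solution that describes a free boson as a tower of breathers \cite{free},
\[
\cL^0_n=\lambda_n-2\lambda_{n+1}+\lambda_{n+2}>0\,.
\]
Telescoping gives $\sum_{n'\ge1}\min(n,n')\cL^0_{n'}=\lambda_1-\lambda_{n+1}$, and so
\begin{equation}\label{local}
\sum_{n\ge1}n\cL_n^0=\lambda_1\,,\qquad
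-\log\left(e^{\cL^0_n}-1\right)=ny+\sum_{n'\ge1}\left(2\min(n,n')-\delta_{nn'}\right)\cL^0_{n'}\,.
\end{equation}
For $n<N$ define
\[
\varepsilon^0_n=m_nl\cosh\theta+\sum_{n'<N}\Phi_{nn'}*\cL^0_{n'}\,.
\]
The function $\cL_n^0$ and its first three derivatives are $\cO(e^{-cny})$, so that
$\int(1+|t|)|\hat\cL^0_n|\,\ud t\le Ce^{-cn}$. We also have
$|m_n-nm|\le Cmn^3/N^2$. Together with (\ref{K2}), this shows that
$\varepsilon_n^0$ differs from the last expression in (\ref{local}) by
$\cO(n^2y/N)$. Both are at least $2ny/\pi$, since $\Phi\ge0$ and $m_n\ge2nm/\pi$.
Hence
\[
R_n\equiv\log(1+e^{-\varepsilon^0_n})-\cL^0_n=\cO(e^{-cny}/N)\,.
\]

Write $\varepsilon_n=\varepsilon_n^0+g_n$ and use the norm
$\|g\|=\max_{n<N}\|g_n\|_\infty/n$. For $\|g\|\le r_0/\pi$ we have
$\re\varepsilon_n\ge ny/\pi$, and Taylor's formula gives
\[
\cL_n-\cL_n^0=R_n-D_ng_n+Q_n(g)\,,\qquad D_n=\frac{1}{1+e^{\varepsilon^0_n}}\,,\qquad
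|Q_n|\le C\|g\|^2e^{-cny}\,.
\]
The term $D_ng_n$ is not small, but it has a favourable sign. Let $\Phi^D$ be the
operator of Appendix \ref{app:Phi}, with $D_N=0$. The breather equations are the
first $N-1$ components of
\[
g=\Phi^D\,(R_1+Q_1,\dots,R_{N-1}+Q_{N-1},\,\cL_N)\,,
\]
and the kernel of $\Phi^D$ lies between $0$ and that of $\Phi$. Since
$\|\cL_N\|_1\le C/N$, the bounds (\ref{K1}) show that the right hand side has norm
at most $C(N^{-1}\log N+\|g\|^2)$ and Lipschitz constant $\cO(\|g\|)$. There is
thus a unique small solution. It is holomorphic in $\rho$ and satisfies
\[
\|g\|=\cO\!\left(\frac{\log N}{N}\right),\qquad
\cL_n-\cL_n^0=\cO\!\left(\frac{\log N}{N}\,e^{-cny}\right).
\]

We insert this into the last equation of (\ref{tba}) and into the energy. Using
(\ref{K1}), (\ref{K2}), the first identity in (\ref{local}) and $m_n\le nm$, we
obtain
\begin{align}
\varepsilon_N&=l\cosh\theta+h(\theta)+\Phi_{NN}*\cL_N+\cO(N^{-1}\log N)\,,\label{epsN}\\
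E&=E^0-m\left(\langle\rho\rangle+\cO(N^{-1}\log N)\right).\label{Erho}
\end{align}
Here $E^0$ is independent of $\rho$, and
$h(\theta)=\frac1\pi\int\lambda_1(\theta')\,\ud\theta'/\cosh(\theta-\theta')$ has a
bounded derivative. At leading order the breathers will enter only through the
number
\begin{equation}\label{W}
W(r)=e^{-h(0)}=\exp\left(\frac1\pi\int_{-\infty}^\infty
\frac{\log(1-e^{-r\cosh\theta})}{\cosh\theta}\,\ud\theta\right).
\end{equation}

\subsection{The soliton equation}

From (\ref{K3}) and the inequality $0\le\log(t\coth t)\le t$ for $t>0$,
\[
\Phi_{NN}*\cL_N=\langle\rho\rangle\log(4l)-2\int\log|u-u'|\,\rho(u')\,\ud u'
+\cO\left(q(1+|u|)\right).
\]
The large first term can be absorbed into the twist. We define
\begin{equation}\label{xi}
\xi=\frac{W(r)\,e^{-l}}{m\sqrt{2\pi l}}\,,\qquad
X=2\xi\cos\vartheta\;(4l)^{-\langle\rho\rangle}\,,
\end{equation}
and take the complex number $X$, rather than $\vartheta$, as the independent
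parameter. Since $mN=\pi+\cO(N^{-2})$, eqn.~(\ref{epsN}) becomes
\[
\frac{2\cos\vartheta\,e^{-\varepsilon_N}}{2\pi^2q}=\frac{X}{\sqrt{2\pi}}
\exp\left(-l(\cosh\theta-1)+2\int\log|u-u'|\,\rho(u')\,\ud u'
+\cO\left(q(1+|u|)\right)\right).
\]
The integral is $\cO(\log(2+|u|))$, and
$|e^{-l(\cosh\theta-1)}-e^{-u^2/2}|\le Cu^4e^{-u^2/2}/l$. The term
$e^{-2\varepsilon_N}$ in $\cL_N$ has norm $\cO(l^Ce^{-2l})$. Expanding the
logarithm in $\cL_N$, we can therefore write the remaining equation as
$\rho=T_X(\rho)$, where $T_X$ is holomorphic in $X$ and $\rho$ and
\begin{equation}\label{T}
\|T_X(\rho)-T^0_X(\rho)\|\le Cq\,,\qquad
T_X^0(\rho)=\frac{X}{\sqrt{2\pi}}\,e^{-u^2/2+2\int\log|u-u'|\,\rho(u')\,\ud u'}
\end{equation}
for $|X|\le1$ and $\|\rho\|\le1$.

Clearly $\|T^0_X(\rho)\|\le C|X|$. If $|X|$ and $q$ are below a fixed small constant,
$T_X$ maps the unit ball into the ball of radius $1/4$. By Cauchy's estimate it
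then has Lipschitz constant at most $1/2$ on the ball of radius $1/2$, and so it has
a unique fixed point there, holomorphic in $X$. This solution is real for real
$X$. It reaches $\vartheta=0$ at an exponentially small positive $X$, so it is the
vacuum solution.

The equation $\rho=T_X^0(\rho)$ is that of the classical Toda chain, which was
solved by Opper \cite{Opper}. In Appendix \ref{app:toda} we verify his solution for
small complex $\hat\nu$: if $X=1/\Gamma(\hat\nu)$, then $T_X^0$ has a fixed point
$\rho_{\hat\nu}$ with $\langle\rho_{\hat\nu}\rangle=\hat\nu$ and
$\|\rho_{\hat\nu}\|\le C|\hat\nu|$. By (\ref{T}) and the contraction property, the
true solution is within $2Cq$ of $\rho_{\hat\nu}$. On a fixed disc in $\hat\nu$ we
thus have
\begin{equation}\label{mass}
\langle\rho\rangle=\hat\nu+\cO(q)\,.
\end{equation}

\subsection{The quantization condition}

The point $\hat\nu=0$ corresponds to $\vartheta=\pi/2$, where $\rho$ is exponentially
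small. Define $\nu$ by
\[
E(\vartheta)=E(\pi/2)-m\nu\,.
\]
Eqns.~(\ref{Erho}) and (\ref{mass}) give
$\nu=\langle\rho\rangle+\cO(N^{-1}\log N)=\hat\nu+\cO(q)$. As $\nu$ vanishes at
$\hat\nu=0$, the Schwarz lemma improves this to $\nu=\hat\nu(1+\cO(q))$. On a smaller
disc we may therefore use $\nu$ as the variable, and $X=(1+\cO(q))/\Gamma(\nu)$.
Moreover
\[
(4l)^{\langle\rho\rangle-\nu}=1+\cO(N^{-1}\log^2N)=1+\cO(q)\,.
\]
Substituting into (\ref{xi}) we arrive at our second main result: \emph{for every
$r_0>0$ there are $q_0,\nu_0>0$ such that, for $p=1/N$ in the regime
(\ref{regime}),}
\begin{equation}\label{main2}
\boxed{\ \frac{(4l)^\nu}{\Gamma(\nu)}\left(1+\cO(p\sqrt l)\right)=2\xi\cos\vartheta\,,
\qquad|\nu|\le\nu_0\,,\ }
\end{equation}
\emph{with an error term that is holomorphic and uniform in $\nu$.}

To extract the amplitudes put $Y=2\xi\cos\vartheta$ and $\Lambda=\log(4l)+\gamma_E$,
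with $\gamma_E$ Euler's constant. Then (\ref{main2}) reads
$\nu=Y\,\Gamma(1+\nu)(4l)^{-\nu}(1+\cO(q))$. The factor multiplying $Y$ is bounded on
$|\nu|\le1/\Lambda$. By Lagrange inversion $\nu(Y)$ is holomorphic for
$|Y|\le c/\Lambda$, and its $j$-th Taylor coefficient is
$\nu_j+\cO_j(q\Lambda^{j-1})$, where
\begin{equation}\label{nuj}
\nu_j=\frac1{j!}\left.\frac{\ud^{j-1}}{\ud\nu^{j-1}}
\frac{\Gamma(1+\nu)^j}{(4l)^{j\nu}}\right|_{\nu=0},\qquad j\ge1\,.
\end{equation}
This is a polynomial in $\Lambda$ with leading term $(-j\Lambda)^{j-1}/j!$. The harmonic
$\cos j\vartheta$ first appears in $Y^j$, with coefficient $2\xi^j$. Higher powers of
$Y$ give an exponentially small relative correction $\cO_j(\xi^2\Lambda^2)$. Hence
for each $j$, as $q\to0$,
\begin{equation}\label{weak}
E_j=-2m\,\nu_j\,\xi^j\left(1+\cO_j(p\sqrt l)\right).
\end{equation}
The first few polynomials are
\[
\nu_1=1\,,\quad\nu_2=-\Lambda\,,\quad\nu_3=\frac32\Lambda^2+\frac{\pi^2}{12}\,,\quad
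\nu_4=-\frac83\Lambda^3-\frac{\pi^2}{3}\Lambda-\frac{\zeta(3)}{3}\,.
\]
The same formula holds for $E_j^{(k)}$, since the other terms in (\ref{fold}) contain
higher powers of $\xi\Lambda$.

\subsection{Comparison with the instanton calculus}

For $j=1$, eqn.~(\ref{weak}) is the DIG result of \cite{BPTW} multiplied by $W(r)$.
This factor can be checked independently. The appendix of \cite{BPTW} shows that
the instanton changes the density of modes of momentum $\mu_0\sinh\theta$ by
$-\ud\theta/(\pi\cosh\theta)$. Apart from its zero point energy, each mode
contributes $(1-e^{-r\cosh\theta})^{-1}$ to the path integral on the circle, and the
product of these factors is (\ref{W}). Thus $W$ is the finite volume part of the
one-loop determinant, familiar from the thermodynamics of solitons \cite{MT}.

A second check is the limit $r\to0$, taken after $p\to0$. Since
$\int\ud\theta\,\log(\cosh\theta)/\cosh\theta=\pi\log2$, we have $W\simeq2r$ and
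$\xi\simeq\sqrt{2l/\pi}\,e^{-l}$. Then (\ref{main2}) generates the leading
multi-instanton amplitudes of the quantum pendulum with instanton action $l$
\cite{ZJ}. In particular $4m\xi$ becomes the known width of the lowest Mathieu
band. The polynomials (\ref{nuj}) are thus those of Zinn-Justin. What
(\ref{main2}) shows is that at this order the infinitely many nonzero modes of the
field leave them unchanged, including the constant in $\log(4l)$, and only
renormalize the fugacity.

At fixed $r$, eqn.~(\ref{weak}) gives $E_j\propto l^{j/2-1}(\log l)^{j-1}e^{-jl}$, in
contrast with (\ref{first}). The agreement between the large volume and the
semiclassical calculations found in \cite{BPTW} is therefore special to $j=1$.

\section{Conclusions}

We have extended the one-instanton formula for the vacuum splitting of
$\mathrm{SG}(\beta,k)$ to all instanton numbers. At fixed coupling the amplitudes are
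governed by a square root branch point at $\vartheta=\pi\pm iS(l)$, which leads to the
uniform formula (\ref{main1}). For fixed $j$ the leading constants depend neither on
$p$ nor on $k$, and the tree sum (\ref{trees}) supplies all power corrections. For
$p\ne1$ the interaction changes the leading term once $j$ is of order $\sqrt l$. At
weak coupling the vacuum energy obeys the quantization condition (\ref{main2}), so
the logarithms characteristic of multi-instantons in quantum mechanics persist on
a circle of finite size.

We expect (\ref{main2}) to hold also when $1/p$ is not an integer, but have not
shown this. Higher loop corrections to it, the instanton--anti-instanton sectors
and the crossover region $p\sqrt l\sim1$ are not determined here.

\appendix

\section{Properties of the kernels}

\subsection{The NLIE kernel}\label{app:G}

The poles of (\ref{G}) are imaginary, and $|\hat G(t)|\le C_\phi e^{-b\re t}$ in each
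sector $|\arg t|\le\phi<\pi/2$. In the integrals
$\int_0^\infty e^{\pm itx}\hat G(t)\,\ud t$ we may thus rotate the ray to any angle
$|\phi|<\pi/2$. The rotated integral is holomorphic where
$\re\left(e^{i\phi}(b\mp ix)\right)>0$, and is bounded by a constant divided by this
quantity. These half planes cover all $x$ with $b\mp ix\notin(-\infty,0]$. Finitely
many of them, with a uniform margin, cover the part of a horizontal strip at a
given positive distance from the cut.

\subsection{The TBA kernels}\label{app:Phi}

Let $\psi(\theta)=N/(2\pi\cosh N\theta)$, so that $\hat\psi=1/(2\cosh\kappa)$. Let
$\mathsf A'$ be the incidence matrix of the chain $1,\dots,N$, and let $\mathsf A$ be
the same matrix with the entry $(N-1,N)$ changed to $2$. Substituting (\ref{Phi})
shows that $g=\Phi*F$ is equivalent to the universal form
$g=\psi*(\mathsf Ag+\mathsf A'F)$.

The masses form a positive eigenvector of $\mathsf A$, with eigenvalue
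$2\cos\frac{\pi}{2N}$. Hence $\psi*\mathsf A$ is a contraction in the norm
$\max_n\|g_n\|_\infty/m_n$ (cf.\ \cite{HR}), and its Neumann series shows that
$\Phi\ge0$. Now let $D_n(\theta)$ be functions with $0\le D_n\le1$ for $n<N$ and
$0\le D_N\le2$. Then
\[
g=\Phi*(F-Dg)\quad\Longleftrightarrow\quad
g=\psi*\left((\mathsf A-\mathsf A'D)g+\mathsf A'F\right).
\]
Entrywise $0\le\mathsf A-\mathsf A'D\le\mathsf A$. This equation therefore has a unique
bounded solution $g=\Phi^DF$, and comparing the Neumann series term by term gives
$0\le\Phi^D\le\Phi$ for the kernels. The difference of two real solutions of
(\ref{tba}) at $\vartheta=0$ obeys such an equation with $F=0$, so it vanishes.

For $n,n'<N$ the following bounds hold with an absolute constant $C$:
\begin{gather}
\|\Phi_{nn'}\|_1\le2\min(n,n')\,,\qquad\|\Phi_{nN}\|_1=n\,,\qquad
\|\Phi_{nN}\|_\infty\le Cn\log N\,,\label{K1}\\
\left|\hat\Phi_{nn'}+\delta_{nn'}-2\min(n,n')\right|\le\frac{\pi nn'|t|}{N}\,,\qquad
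\left|\hat\Phi_{nN}-\frac{n}{\cosh(\pi t/2)}\right|\le\frac{n^3}{N^2}\,,\label{K2}\\
\left\|\Phi_{NN}-\frac{N}{\pi^2}\log\coth\frac{|\theta|}{2}\right\|_1\le C\,.\label{K3}
\end{gather}
In proving them we may take $\kappa>0$.

By positivity the $L^1$ norms in (\ref{K1}) are the values $\hat\Phi(0)$. Convexity
gives $\sinh n\kappa\le\frac{n}{N-1}\sinh(N-1)\kappa$, whence
\[
\hat\Phi_{nN}\le\frac{n}{N-1}\left(1+\frac1\kappa\right)e^{-\kappa}\min(1,2N\kappa)\,.
\]
Integration over $t=2N\kappa/\pi$ proves the last bound in (\ref{K1}).

For (\ref{K2}) we use $n\le\coth\kappa\,\sinh n\kappa\le n\cosh n\kappa$. Let
$n\le n'$. Positivity gives $\hat\Phi_{nn'}+\delta_{nn'}\le2n$, and the lower bound
follows from $\cosh(N-n')\kappa/\cosh N\kappa\ge e^{-n'\kappa}\ge1-n'\kappa$. The second
inequality follows from $\cosh n\kappa-1\le(n/N)^2(\cosh N\kappa-1)$.

Finally, the Fourier transform of $\log\coth(|\theta|/2)$ is $\pi\tanh(\pi t/2)/t$.
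The function $H$ inside the norm in (\ref{K3}) therefore has the transform
\[
\hat H=\tfrac12\left(\tanh N\kappa\,(\coth\kappa-1/\kappa)-1\right).
\]
Using $0\le\coth\kappa-1/\kappa\le\kappa/3$, one sees that $\hat H$ and
$\partial_\kappa\hat H$ are bounded by $C/(1+\kappa)$, uniformly in $N$. The
Carlson--Beurling inequality $\|H\|_1^2\le C\|\hat H\|_2\|\hat H'\|_2$ is invariant
under rescaling of the Fourier variable, and (\ref{K3}) follows.

\section{The Toda equation at small complex fugacity}\label{app:toda}

Let $\mathrm D_{-\nu}$ be the parabolic cylinder function, and put
\[
\Psi(u)=e^{-u^2/4}\,\mathrm D_{-\nu}(-iu)
=\frac1{\Gamma(\nu)}\int_0^\infty t^{\nu-1}e^{-t^2/2+iut}\,\ud t\,,\qquad
\tilde\Psi(u)=\Psi(-u)\,,
\]
where the integral applies for $\re\nu>0$. The function $\Psi$ is entire in $u$ and
$\nu$, and $\Psi\equiv1$ at $\nu=0$. Its standard asymptotics is
$\Psi=(-iu)^{-\nu}(1+\cO(u^{-2}))$ for $|\arg(-iu)|\le2\pi/3$, uniformly in
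$|\nu|\le1$. For small $|\nu|$ it follows that $\Psi$ has no zeros in $\im u\ge0$, and
that $|\Psi\tilde\Psi|^{-1}\le C(1+|u|)$ on the real line. Hence
\[
\rho_\nu(u)=\frac{e^{-u^2/2}}{\sqrt{2\pi}\,\Gamma(\nu)\,\Psi(u)\tilde\Psi(u)}
\]
satisfies $\|\rho_\nu\|\le C|\nu|$.

Both $\Psi$ and $\tilde\Psi$ solve $\Psi''+u\Psi'+\nu\Psi=0$. We evaluate their
Wronskian at $u=0$ with the duplication formula for $\Gamma$, and find
\[
\Psi'\tilde\Psi-\Psi\tilde\Psi'=\frac{i\sqrt{2\pi}}{\Gamma(\nu)}\,e^{-u^2/2}\,,
\qquad\text{i.e.}\qquad
\frac{\Psi'}{\Psi}-\frac{\tilde\Psi'}{\tilde\Psi}=2\pi i\rho_\nu\,.
\]
Consider the function equal to $\Psi'/\Psi$ in the upper half plane and to
$\tilde\Psi'/\tilde\Psi$ in the lower one. It is holomorphic off the real line, has the
jump $2\pi i\rho_\nu$, and behaves as $-\nu/u$ at infinity. By Liouville's theorem it
equals $-\int\rho_\nu(u')\,\ud u'/(u-u')$, so $\langle\rho_\nu\rangle=\nu$. Adding its
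two boundary values and integrating gives
\[
\log(\Psi\tilde\Psi)=-2\int\log|u-u'|\,\rho_\nu(u')\,\ud u'\,,
\]
the constant being fixed by $\Psi\tilde\Psi\sim|u|^{-2\nu}$. Together with the
definition of $\rho_\nu$, this is the equation $\rho_\nu=T^0_X(\rho_\nu)$ with
$X=1/\Gamma(\nu)$.

\end{document}
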